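# A short proof of the Buchstaber–Lazarev duality theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Buchstaber and Lazarev showed that the Morava $K$-theories of Eilenberg–Mac Lane spaces give $p$-divisible groups that are Serre dual in pairs, up to a quadratic twist. We prove their theorem directly from the bar spectral sequence and textbook facts about group schemes. We do not assume the Ravenel–Wilson calculation, and the duality proof uses no Dieudonné modules.

## 1. Introduction

Let $p$ be an odd prime, $k=\mathbb F_p$ and $n\ge1$. As in [BL], let $K_*$ be the $n$th Morava $K$-theory with $v_n=1$. It is $\mathbb Z/2$-graded, and its formal group law has $[p](t)=t^{p^n}$. Consider the Hopf algebras
$$A_q^\nu=K_*K(\mathbb Z/p^\nu,q),\qquad A_q=A_q^1,\qquad H_q=K_*K(\mathbb Z/p^\infty,q)=\varinjlim_\nu A_q^\nu .$$
Inclusion and reduction of coefficients induce maps $j:A_q^\nu\to A_q^{\nu+1}$ and $\rho:A_q^{\nu+1}\to A_q^\nu$. The cup product induces the *circle product* $\circ:A_r^\nu\otimes A_s^\nu\to A_{r+s}^\nu$.

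Let $k'=\mathbb F_{p^2}$, with Frobenius automorphism $\sigma$. The *twist* of a bicommutative Hopf algebra $L$ is its $k$-form
$$L^{\rm tw}=\{x\in L\otimes k':\sigma x=[-1]x\}.$$
Twisting is functorial and commutes with linear duality.

**Theorem** (Buchstaber–Lazarev).

1. *For every $q\ge0$, the group schemes $\operatorname{Spec}(A_q^\nu)^*$ and the maps $j$ form a $p$-divisible group $G_q$ of height $\binom nq$.*
2. *For $1\le q\le n$, the group $G_q$ is smooth. Its coordinate ring is $K^*K(\mathbb Z,q+1)$, a power series ring in $\binom{n-1}{q-1}$ variables.*
3. *The Hopf algebra $A_n^\nu$ is isomorphic to $k[\mathbb Z/p^\nu]^*$ if $n$ is odd, and to its twist $D'(\nu)$ if $n$ is even.*
4. *Let $0<q<n$. If $n$ is odd, the circle product $A_q^\nu\otimes A_{n-q}^\nu\to A_n^\nu$ identifies $A_q^\nu$ with $(A_{n-q}^\nu)^*$, and $G_q$ with the Serre dual of $G_{n-q}$. If $n$ is even, it identifies them with the twists of these duals.*

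This is the main theorem of [BL, §12], under the same hypotheses. In §2.5 we check that our twists agree with the twisted duals defined there. The isogeny theorem of [BL] follows at the end of §4.

### Earlier proofs

Ravenel and Wilson [RW] computed the $A_q^\nu$ by a long induction with explicit generators, relations and differentials. Parts (1) and (2) are essentially due to them. The proof in [BL] has three ingredients:

- the theorem of [RW] that $A_*^\nu$ is a free Hopf ring;
- Goerss's theorem [Go] that the Dieudonné functor is monoidal;
- a calculation of exterior powers of Dieudonné modules.

Hopkins and Lurie [HL, §§1–2] reproved the Ravenel–Wilson theorem in greater generality, in about sixty pages, using multiplicative Dieudonné theory. They also proved a much more general duality [HL, Corollary 5.3.26], which was extended in [BCSY]. That duality rests on higher semiadditivity, for which Ben-Moshe [BM] has given a proof that replaces [RW] by algebraic $K$-theory and redshift. I know of no shorter route to the Theorem in the literature.

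### What is new

The new contribution is the proof, which rests on three observations.

- **The height is determined by the dimension.** The relation $V^n=[p^q]$ is evident on $q$-fold circle products. It forces $q\cdot\operatorname{ht}G_q=n\cdot\dim G_q$, so no basis or algebraic model of $A_q^\nu$ is needed.
- **Generation by circle products is formal.** Once the primitives are known to be circle products, a diagram chase with Frobenius and Verschiebung gives generation for all $\nu$. Finiteness then determines the outcome of the spectral sequence, and no individual differential has to be identified.
- **Duality can be checked on primitives.** There it is the wedge pairing of an $(n-1)$-dimensional vector space.

The framework is inherited. The induction by bar spectral sequences, and the detection of circle products in bar filtration two, come from [RW]; see also [TW]. Passing through $\mathbb Z/p^\infty$ coefficients and comparing with finite coefficients follows [HL, §§2.2, 2.4], where the Ext algebra of Step 2 below is also computed. The description of the pages in Step 4 is a classical argument about differential Hopf algebras; compare [Br].

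## 2. Standard facts

### 2.1. Hopf algebras

Bicommutative ungraded Hopf algebras over $k$ form an abelian category. Kernels of Hopf maps and sums of Hopf subalgebras are taken in this category. For a morphism $f$ and subobjects $M,M'$ of its source,
$$fM\subset fM'\quad\Longrightarrow\quad M\subset M'+\ker f. \tag{2.1}$$

Write $\bar L$ for the augmentation ideal of $L$, $PL$ for the primitives, and $QL=\bar L/\bar L^2$. The functor $Q$ is right exact, and $[m]$ acts as the scalar $m$ on $PL$ and $QL$. The Frobenius $F$ is $x\mapsto x^p$. The Verschiebung $V$ is the transpose of the $p$th power map of $L^*$. They satisfy $FV=VF=[p]$.

We use four textbook facts.

**(H1)** $L$ is flat over any Hopf subalgebra $M$, and the quotient Hopf algebra is $L/\bar ML$ [Wa, Chapters 14–16].

**(H2)** If $L$ is finite-dimensional and $e=\dim QL$, its local ring at $\bar L$ is a tensor product of $e$ algebras of the form $k[y]/(y^{p^m})$ [Wa, §14.4]. Hence
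$$\operatorname{Ext}_L(k,k)=\Lambda(Z)\otimes\operatorname{Sym}(X),$$
where $Z$ and $X$ are the spaces of primitives of degrees $1$ and $2$. Both have dimension $e$.

**(H3)** Suppose $L^*$ is a power series ring in $d$ variables. Then $\dim PL=d$ and $L=\bigcup_m\ker V^m$. The Hopf algebra $\ker V$ has dimension $p^d$ and is generated by $PL$ [DG, II, §7]. By Nakayama's lemma on the dual, a Hopf map out of a finite Hopf subalgebra of $L$ is injective if it is injective on primitives. The last assertion also holds over $k'$.

**(H4)** The height of a $p$-divisible group is the sum of its dimension and the dimension of its Serre dual [Ta, Proposition 3].

### 2.2. The bar spectral sequence

For a topological abelian group $Y$, the bar filtration of $BY$ gives a natural, strongly convergent spectral sequence of Hopf algebras
$$E^2=\operatorname{Tor}^{L}(k,k)\Longrightarrow K_*BY,\qquad L=K_*Y$$
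(see [RW], [TW]). Its $E^1$-page is the reduced bar complex $(\bar L^{\otimes s},\partial)$. On $\bar L^{\otimes2}$, the boundary is the multiplication $\mu$, up to sign.

We write $E_r$ for the degreewise dual of $E^r$. Thus $E_2=\operatorname{Ext}_L(k,k)$, and $d_r$ raises the bar degree $s$ by $r$. We use the models $K(\pi,q)=B^q\pi$.

### 2.3. Circle products

The circle product is an associative map of coalgebras. On even classes, the ring axioms for the cup product give
$$xx'\circ y=\sum(x\circ y_{(1)})(x'\circ y_{(2)}),\qquad 1\circ y=\epsilon(y),\qquad x\circ y=[(-1)^{rs}](y\circ x),$$
for $x,x'\in A_r^\nu$ and $y\in A_s^\nu$. It follows that
$$[l]x\circ[m]y=[lm](x\circ y),\qquad V(x\circ y)=Vx\circ Vy,\qquad Fx\circ y=F(x\circ Vy). \tag{2.2}$$
These identities are well known [RW, Lemma 7.1]. The first is bilinearity, and the second holds for any coalgebra map.

For the third, expand the $p$-fold coproduct of $y$ in a basis as $\sum c_{i_1\dots i_p}b_{i_1}\otimes\dots\otimes b_{i_p}$. Then $Vy=\sum c_{i\dots i}b_i$. In the resulting expansion of $x^p\circ y$, the nonconstant index sequences cancel in cyclic orbits of size $p$. What remains is $(x\circ Vy)^p$.

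If $x$ is primitive, the same axioms show that $y\mapsto x\circ y$ sends the augmentation ideal to primitives and kills its square.

### 2.4. The case $q=1$

For $q\ge1$, the Bockstein $K(\mathbb Z/p^\infty,q)\to K(\mathbb Z,q+1)$ has mod $p$ acyclic fibre $K(\mathbb Z[1/p],q)$. So there is an isomorphism of Hopf algebras
$$H_q\cong K_*K(\mathbb Z,q+1). \tag{2.3}$$
In particular $H_1^*=k[[t]]$. The formula $[p](t)=t^{p^n}$ says that $[p]=V^n$ on $H_1$, and this map is onto. The Gysin sequence gives $(A_1^\nu)^*=k[t]/(t^{p^{n\nu}})$, so $A_1^\nu=\ker[p^\nu]$.

Let $\beta_i\in H_1$ be dual to $t^i$, and put $a_i=\beta_{p^i}$. Then $a_0$ spans $PH_1$, and
$$Va_{i+1}=a_i,\qquad Fa_{n-1}=FVa_n=V^na_n=a_0. \tag{2.4}$$
The product $\beta_i\beta_l$ equals $\binom{i+l}{i}\beta_{i+l}$ plus terms of lower index. Hence $a_0,\dots,a_{n-1}$ generate $A_1$. By (2.4), the classes $a_1,\dots,a_{n-1}$ span $QA_1$.

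### 2.5. Comparison with the twisted duals of [BL]

In [BL], $D'(\nu)$ is specified by the Dieudonné module $\mathbb Z/p^\nu$ with $F=-1$. This means that it is the étale Hopf algebra with geometric points $\mathbb Z/p^\nu$ and Frobenius $[-1]$. That Hopf algebra is
$$\{f:\mathbb Z/p^\nu\to k' \mid f(m)^p=f(-m)\}=(k[\mathbb Z/p^\nu]^*)^{\rm tw}.$$

Let $L$ be finite and killed by $p^\nu$. Its twisted dual in [BL] represents the functor sending $M$ to the set of bilinear maps $M\otimes L\to D'(\nu)$. Evaluation at $1\in\mathbb Z/p^\nu$ identifies these with the Hopf pairings $b:M\otimes L\to k'$ such that $b(x,y)^p=b(x,[-1]y)$. The inverse sends $b$ to $x\otimes y\mapsto(m\mapsto b(x,[m]y))$.

Such pairings are exactly the Hopf maps $M\to(L^*)^{\rm tw}$. So the twisted dual is $(L^*)^{\rm tw}$. Twisted Serre duals are defined level by level.

## 3. The induction

**Proposition.** *For every $q\ge1$, the Hopf algebra $H_q$ is even and the following hold.*

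- **(a)** *$H_q^*$ is a power series ring in $\binom{n-1}{q-1}$ variables.*
- **(b)** *On $H_q$, the map $[p]$ is onto and $V^n=[p^q]$.*
- **(c)** *$A_q^\nu$ maps isomorphically onto $\ker[p^\nu]\subset H_q$, which has dimension $p^{\nu\binom nq}$.*
- **(d)** *$A_q$ is generated by $A_1\circ A_{q-1}$. The map $y\mapsto a_0\circ y$ induces an isomorphism $QA_{q-1}\to PA_q=PH_q$.*

*Proof.* For $q=1$ this is §2.4. For (d), note that $A_0=k[\mathbb Z/p]$ and that $QA_0$ is spanned by $g-1$, where $g$ is the unit of the circle product.

Assume the statement for $q$. Write $H=H_q$, $A^\nu=A_q^\nu\subset H$ and $A=A^1$. Then $G_q$ is a $p$-divisible group, and the $p$-torsion of its Serre dual is $\operatorname{Spec}A$. By (H4),
$$e:=\dim QA=\binom nq-\binom{n-1}{q-1}=\binom{n-1}{q}. \tag{3.1}$$

**Step 1. Cycles representing $a_0\circ y$.** For $y\in\bar H$, put
$$z(y)=\sum_{i=0}^{p-1}\sum\,[i]y_{(1)}\otimes\bigl(y_{(2)}-\epsilon(y_{(2)})\bigr)\in\bar H\otimes\bar H.$$
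The first factor lies in $\bar H$ after summing over $i$, because $p=0$ in $k$. Multiplying the two factors gives a telescoping sum:
$$\mu z(y)=\sum_{i=0}^{p-1}\bigl([i+1]y-[i]y\bigr)=[p]y. \tag{3.2}$$
So for $y\in\bar A$, the chain $z(y)$ is a cycle in the bar complex of $A$.

This cycle represents $a_0\circ y$ up to a nonzero scalar. To see this, put $Y=K(\mathbb Z/p,q)$ and consider the map $B\mathbb Z/p\times Y\to BY$ given on simplices by
$$((m_1,\dots,m_s),u)\longmapsto(m_1u,\dots,m_su).$$
It preserves the bar filtrations. It factors through the smash product and restricts to the canonical map $S^1\wedge Y\to BY$, so it represents the cup product up to sign.

The cycle $c=\sum_{i=0}^{p-1}(i,1)$ generates the second mod $p$ homology group of $B\mathbb Z/p$. It defines a reduced $K$-homology class of the $2$-skeleton, on which $t$ is nonzero and the higher powers of $t$ vanish. So $c$ represents a nonzero multiple of $a_0$. The displayed map sends $c\otimes y$ to $z(y)$, as required.

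We claim:
$$\text{if $y\in\bar A$ and $z(y)$ bounds in the bar complex of $H$, then $y\in\bar A^2$.} \tag{3.3}$$
Let $z(y)=\partial w$. The algebra map $[p]:H\to H$ is the quotient by the ideal $J=\bar AH$. Lift $y$ and $w$ along it to $\tilde y\in\bar H$ and $\tilde w\in\bar H^{\otimes3}$. Since $z$ commutes with Hopf maps,
$$z(\tilde y)-\partial\tilde w\in J\otimes\bar H+\bar H\otimes J.$$
Applying $\mu$ and (3.2) gives $y\in J\bar H$. By flatness $J=\bar A\otimes_AH$, so $J/J\bar H=\bar A/\bar A^2$. This proves (3.3).

**Step 2. The primitives of $H_{q+1}$.** For $1\le\nu\le\infty$, let $E_r(\nu)$ be the dual bar spectral sequence of $BK(\mathbb Z/p^\nu,q)$.

For finite $\nu$ we have $A^\nu=[p]A^{\nu+1}$, so the map $QA^\nu\to QA^{\nu+1}$ is zero. The cokernel of $A^\nu\to A^{\nu+1}$ is $A$, so every $QA^\nu$ has dimension $e$. By (H2),
$$E_2(\nu)=\Lambda(Z_\nu)\otimes\operatorname{Sym}(X_\nu),\qquad \dim Z_\nu=\dim X_\nu=e.$$
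The restriction $E_2(\nu+1)\to E_2(\nu)$ kills $Z_{\nu+1}=(QA^{\nu+1})^*$ and sends $X_{\nu+1}$ into $X_\nu$.

By (3.3), the map $\operatorname{Tor}_2^A(k,k)\to\operatorname{Tor}_2^H(k,k)$ has rank at least $e$. Hence each restriction has rank at least $e$ in degree $2$, so $X_{\nu+1}\to X_\nu$ is an isomorphism. Identify all these spaces with one space $X$. Since Tor commutes with filtered colimits,
$$E_2(\infty)=\operatorname{Sym}(X),\qquad E_2(\nu)=\Lambda(Z_\nu)\otimes E_2(\infty). \tag{3.4}$$

The spectral sequence for $\nu=\infty$ is even, so it collapses. Thus $H_{q+1}$ is even, and $H_{q+1}^*$ is a complete filtered commutative algebra with associated graded $\operatorname{Sym}(X)$. It is therefore a power series ring in $e$ variables. This proves (a).

By Step 1 and the collapse, the map
$$QA\longrightarrow PH_{q+1},\qquad y\longmapsto a_0\circ y \tag{3.5}$$
is injective. Both sides have dimension $e$, so it is an isomorphism.

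**Step 3. Generation and height.** In this step all circle products and kernels are taken in $H_{q+1}$. Let $C^\nu$ be the Hopf subalgebra generated by the image of $A_1^\nu\circ A_q^\nu$. It lies in $\ker[p^\nu]$.

Reduction $\rho$ preserves circle products, and corresponds to $[p]$ under the inclusions into $\mathbb Z/p^\infty$. By induction, it maps $A_1^{\nu+1}$ onto $A_1^\nu$ and $A_q^{\nu+1}$ onto $A_q^\nu$. Therefore
$$[p]C^{\nu+1}=C^\nu. \tag{3.6}$$
By (3.5), (2.4) and (2.2), every primitive has the form
$$a_0\circ y=Fa_{n-1}\circ y=F(a_{n-1}\circ Vy),\qquad y\in\bar A.$$
The primitives generate $\ker V$, so
$$\ker V\subset FC^1. \tag{3.7}$$

Put $C=\bigcup C^\nu$. By (3.6), $[p]C=C$, and hence $VC=C$. Also $\ker V\subset C$. Induction using (2.1) gives $\ker V^m\subset C$ for every $m$. Thus $C=H_{q+1}$, and both $[p]$ and $V$ are onto. On the generators of $C$,
$$V^n(x\circ y)=V^nx\circ V^ny=[p]x\circ[p^q]y=[p^{q+1}](x\circ y).$$
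This proves (b).

Let $N=\ker[p]$. Comparing the kernels of the equal surjections $[p]^{q+1}$ and $V^n$ gives
$$(\dim N)^{q+1}=(\dim\ker V)^n=p^{ne}.$$
Since $\frac{n}{q+1}\binom{n-1}{q}=\binom n{q+1}$, we obtain
$$\dim\ker[p^\nu]=p^{\nu\binom n{q+1}}. \tag{3.8}$$

Next, $FN\subset\ker V\subset FC^1$, so $N\subset C^1+\ker F$ by (2.1). Since $V$ is onto, $\ker F=V(\ker FV)=VN$. Hence $N=C^1+VN$. Iterating gives $N=C^1+V^nN=C^1$, because $V^n=[p^{q+1}]$ kills $N$. Now (3.6), (2.1) and induction on $\nu$ give
$$C^\nu=\ker[p^\nu]. \tag{3.9}$$

**Step 4. Finite coefficients.** Fix a finite $\nu$. The image of $A_{q+1}^\nu\to H_{q+1}$ contains $C^\nu$ and is killed by $[p^\nu]$, so it equals $\ker[p^\nu]$. It remains to show that this map is injective. Then (c) and (d) follow from (3.5), (3.8) and (3.9).

By (3.4), the elements of $X$ are permanent cycles in $E_r(\nu)$. We claim that each page has the form
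$$E_r(\nu)=\Lambda(z_{m+1},\dots,z_e)\otimes k[x_1,\dots,x_e]/(x_1^{p^{l_1}},\dots,x_m^{p^{l_m}}),\qquad 2p^{l_i}\le r. \tag{3.10}$$
Here the $x_i$ are a basis of $X$ and the $z_i$ are primitive of degree $1$.

For $r=2$, take $m=0$. Given (3.10), each $d_rz_i$ is primitive of degree $r+1$. Such primitives vanish unless $r+1=2p^l$ for some $l$. In that case they are the $p^l$th powers of linear forms in $x_{m+1},\dots,x_e$. After linear changes of the generators with index greater than $m$, there is an $m'\ge m$ such that
$$d_rz_i=x_i^{p^l}\quad(m<i\le m'),\qquad d_rz_i=0\quad(i>m').$$
Taking homology gives (3.10) for $r+1$. Each nonzero differential increases $m$, so the pages stabilize.

The image of $A_{q+1}^\nu$ in $H_{q+1}$ is finite-dimensional by (3.8), so it lies in a finite stage of the bar filtration. Hence $E_\infty(\infty)\to E_\infty(\nu)$ vanishes in large degrees. Every $x_i$ is therefore nilpotent in $E_\infty(\nu)$, which forces $m=e$ on that page.

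Thus $E_\infty(\infty)\to E_\infty(\nu)$ is onto. Dually, $A_{q+1}^\nu\to H_{q+1}$ is injective on associated graded spaces, and so is injective. ∎

## 4. Proof of the Theorem

**Parts (1) and (2).** The group $G_0$ is the constant group $\mathbb Q_p/\mathbb Z_p$. For $q\ge1$, apply (a), (b), (c) and (2.3).

**Indecomposables and primitives.** Put $W=QA_1$. By (3.1) and §2.4, it has basis $a_1,\dots,a_{n-1}$.

By distributivity, the circle product passes to indecomposables. It is graded commutative there, because $[-1]$ acts as $-1$. Since $p$ is odd, we get maps $\Lambda^qW\to QA_q$. They are onto by (d), and hence bijective by (3.1). Using (d) again, we have
$$QA_q=\Lambda^qW,\qquad a_0\circ(-):\Lambda^{q-1}W\xrightarrow{\ \cong\ }PA_q. \tag{4.1}$$
In particular, $\omega=a_0\circ a_1\circ\dots\circ a_{n-1}$ is a nonzero primitive of $A_n$.

**Part (3).** Put $\varepsilon=(-1)^{n-1}$. The Serre dual of $G_n$ has height $1$ and dimension $0$. So each $\operatorname{Spec}A_n^\nu$ is étale, and its geometric points form a cyclic group of order $p^\nu$. Consequently $F=[\lambda]$ on $H_n$ for some $\lambda\in\mathbb Z_p^\times$.

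We have $F^nV^n=[p^n]=V^n$, and $V$ is onto. Hence $\lambda^n=1$.

Moving $a_{n-1}$ to the front of $\omega$ and using (2.2) and (2.4), we find
$$F\omega=\varepsilon\,F\bigl(a_{n-1}\circ V(a_1\circ\dots\circ a_{n-1})\bigr)=\varepsilon\,Fa_{n-1}\circ a_1\circ\dots\circ a_{n-1}=\varepsilon\omega.$$
So $\lambda\equiv\varepsilon\pmod p$. For odd $p$, a root of unity in $\mathbb Z_p$ is determined by its residue. Thus $\lambda=\varepsilon$.

A finite étale group scheme over $k$ is determined by its geometric points with their Frobenius action. This proves (3).

**Part (4).** Choose compatible generators of the groups of geometric points of the $\operatorname{Spec}A_n^\nu$. Since $F=[\varepsilon]$, they define an algebra map $\chi:H_n\to k'$ with $\chi(h)^p=\chi([\varepsilon]h)$. A nonzero primitive of $A_n$ is a nonzero additive function on the cyclic group of geometric points. Hence $\chi(\omega)\ne0$.

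For $x\in A_q^\nu$ and $y\in A_{n-q}^\nu$, define
$$\langle x,y\rangle=\chi(x\circ y).$$
By distributivity this is a Hopf pairing. It therefore gives Hopf maps
$$\phi_\nu:A_q^\nu\otimes k'\longrightarrow(A_{n-q}^\nu)^*\otimes k'.$$
The identity $j(m)\,m'=j(m\,\rho(m'))$ on coefficient groups gives
$$\langle jx,y\rangle=\langle x,\rho y\rangle\qquad(x\in A_q^\nu,\ y\in A_{n-q}^{\nu+1}). \tag{4.2}$$

We show that $\phi_\nu$ is an isomorphism, working over $k'$. Let $x$ be a nonzero primitive of $A_q$. By (4.1), $x=a_0\circ u$ with $0\ne u\in\Lambda^{q-1}W$. Choose $v\in\Lambda^{n-q}W$ such that
$$u\wedge v=a_1\wedge\dots\wedge a_{n-1},$$
and lift $v$ to $y\in\bar A_{n-q}$. Then $x\circ y=\omega$, so $\langle x,y\rangle\ne0$. Thus $\phi_1$ is injective on primitives.

The same holds for $\phi_\nu$ by (4.2), because $PA_q^\nu=PA_q$ and $\rho$ is onto. By (H3), $\phi_\nu$ is injective. Its source and target both have dimension $p^{\nu\binom nq}$, so it is an isomorphism.

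Finally, for $x$ and $y$ defined over $k$,
$$\langle x,y\rangle^p=\chi([\varepsilon](x\circ y))=\langle x,[\varepsilon]y\rangle.$$
So $\phi_\nu$ carries $A_q^\nu$ onto $(A_{n-q}^\nu)^*$ if $n$ is odd, and onto its twist if $n$ is even. By (4.2), it carries $j$ to the transpose of $\rho$, which is the transition map of the Serre dual. This proves (4). ∎

The Proposition also gives the isogeny theorem of [BL].

**Corollary.** *Let $0<q<n$, and write $q/n=q_0/n_0$ in lowest terms. Over $\bar{\mathbb F}_p$, the group $G_q$ is isogenous to a product of $\frac1{n_0}\binom nq$ copies of the simple $p$-divisible group of height $n_0$ and dimension $q_0$.*

*Proof.* By the Dieudonné–Manin classification [De, Chapter IV], a $p$-divisible group over $\bar{\mathbb F}_p$ is isogenous to a product of simple ones. Up to isogeny, there is one simple group for each slope $d/h\in[0,1]$ in lowest terms, and it has dimension $d$ and height $h$.

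The Frobenius endomorphism of $G_q$ is induced by $V$ on $H_q$. By (b), its $n$th power is $p^q$, so every slope is $q/n$. The height determines the number of factors. ∎
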